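# Bosonization and the eikonal expansion above one dimension: exact relations and loss of positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact identity that connects the bosonized Green's function of fermions with linearized dispersion to the eikonal damping exponent. It implies that the bosonization formula has no positive spectral function whenever the golden-rule decay rate is nonzero and satisfies Landau's quasi-particle criterion. For a spherical Fermi surface this happens in every dimension $d\ge2$, for every continuous, compactly supported, isotropic repulsion with $f(0)>0$, however weak. The Green's function then grows exponentially along the classical trajectory, and no low-energy window carries even a finite signed spectral measure. For singular interactions with self-energy $\omega^a$, positivity of the scaling form is lost at a critical exponent $a_c$ with $1/3\le a_c<1/2$. In the two-dimensional gauge field problem the loss persists with the untruncated Landau-damped propagator. We also show that the eikonal and bosonization quasi-particle residues are not equal.

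## I. Introduction

Higher-dimensional bosonization [1,2] and the method of asymptotic Ward identities [3] lead to the same closed formula for the Green's function of fermions with dominant forward scattering. After the dispersion is linearized, the free propagator is multiplied by a Debye-Waller factor $e^Q$, with $Q$ linear in the screened interaction. In one dimension this is the exact solution of the Tomonaga-Luttinger model.

The real-time eikonal expansion, applied to the gauge field problem by Khveshchenko and Stamp [4], produces a similar exponential. Kopietz [5] compared the two methods. He concluded that they give the same quasi-particle residue in Fermi liquids, and that the eikonal method fails for the Tomonaga-Luttinger model. He suspected that averaging in Minkowski time causes this failure.

Difficulties on the side of bosonization are also known. The linearization has been criticized in the gauge field problem [6], and the role of the double pole in $Q$ and of Fermi surface curvature has been analyzed in Refs. [2,7,8]. Two works are closest to ours. Säterskog, Meszena and Schalm [9] observed that the spectral function obtained with a truncated Landau-damped propagator is not positive, and attributed this to the truncation. Miserev *et al.* [10] recently pointed out unphysical mass-shell singularities of the formula in Fermi liquids, and discussed how to regularize them. To our knowledge there has been no general criterion that says when the formula fails to have a spectral representation.

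In this paper we derive such a criterion. We show that the property that defines a damped Landau quasi-particle is itself sufficient for failure. The failure does not depend on the static part of the interaction, and it persists at arbitrarily low energies. We then treat singular interactions, where we find that it is not an artifact of the truncation. Along the way we correct the statement of Ref. [5] about the residue, and show that Minkowski averaging is not the source of the eikonal error.

## II. Functional bosonization

We work at zero temperature and set $v_F=1$. Let $x$ and $q$ be the components of position and momentum transfer along the local Fermi velocity. Up to a sign and a transverse $\delta$-function, the bosonized Green's function for $\tau>0$ is [2,5]

$$G(x,\tau)=\frac{e^{Q(x,\tau)}}{2\pi(\tau-ix)},\qquad Q(x,\tau)=\int\frac{dq\,d\omega}{(2\pi)^2}\,F(q,i\omega)\,\frac{1-\cos(qx-\omega\tau)}{(i\omega-q)^2}. \tag{1}$$

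Here $F$ is the interaction screened in the random-phase approximation (RPA) and integrated over transverse momenta. It has the spectral representation

$$F(q,z)=\int\frac{d^{d-1}q_\perp}{(2\pi)^{d-1}}f^{RPA}(\mathbf q,z)=U(q)-\int W(q,d\Omega)\,\frac{2\Omega}{\Omega^2-z^2}, \tag{2}$$

where $W(q,\cdot)$ is a positive measure on $\Omega>0$.

Until Sec. VI we assume that the interaction is *regular*. This means that $U$ and $W$ are even in $q$ and vanish for $|q|>q_c$, and that $U(q)$ and $\int W(q,d\Omega)(1+1/\Omega)$ are bounded. Then $F(q,i\omega)$ is bounded and Eq. (1) converges absolutely. We abbreviate

$$dW=\frac{dq}{2\pi}\,W(q,d\Omega),\qquad \Delta=\Omega-q .$$

To perform the frequency integral, replace the cosine by $e^{iqx-i\omega\tau}$, which is allowed by symmetry. Insert Eq. (2), and close the contour in the half-plane $\mathrm{Re}\,z>0$, where $z=i\omega$. There is a simple pole at $z=\Omega$ and, for $q>0$, a double pole at $z=q$. Combining $q$ with $-q$ gives

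$$Q(x,\tau)=-\tau\int_0^\infty\frac{dq}{2\pi}\,U(q)\,e^{-q(\tau-ix)}+\int_{q>0}dW\,(B_++B_-), \tag{3}$$

$$B_+=e^{iqx}\,\frac{e^{-\Omega\tau}-e^{-q\tau}[1-(\Omega-q)\tau]}{(\Omega-q)^2},\qquad B_-=\frac{e^{-iqx-\Omega\tau}+e^{iqx-q\tau}[1+(\Omega+q)\tau]-2}{(\Omega+q)^2}.$$

Each numerator vanishes to second order where its denominator does. Thus $B_\pm$ are bounded in $(q,\Omega)$, locally uniformly in $x$ and in $\tau$ with $\mathrm{Re}\,\tau\ge0$. Equation (3) therefore continues $Q$ analytically to $\mathrm{Re}\,\tau>0$, with continuous boundary values.

At $\tau=0$ and $x\to\infty$ we recover the jump of the momentum distribution [2,5],

$$Z_B=\exp\Big[-\int\frac{dW}{(\Omega+|q|)^2}\Big]. \tag{4}$$

The Green's function of any Hamiltonian system in its ground state has a Lehmann representation

$$G(x,\tau)=\int A(dk,d\omega)\,e^{ikx-\omega\tau},\qquad A\ge0,\quad\omega\ge0 . \tag{5}$$

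To test Eq. (5) we follow the classical trajectory at a complex time offset $p$, and define

$$H(x,p)=G(x,p+ix),\qquad \mathrm{Re}\,p>0 .$$

Equation (5) implies that for all real $x$

$$|H(x,p)|\le H(0,\mathrm{Re}\,p). \tag{6}$$

## III. The eikonal expansion

For linearized dispersion, the eikonal Green's function at momentum $k$ and time $t>0$ is $e^{-ikt+Q_1(t)}$, up to a constant phase. The result of the time-ordered contour integration in Sec. V of Ref. [5] can be rearranged as

$$Q_1(t)=-it\int_0^\infty\frac{dq}{2\pi}\,U(q)+\int dW\,\frac{e^{-i\Delta t}-1+i\Delta t}{\Delta^2}. \tag{7}$$

This has the Lévy-Khintchine form, so $e^{Q_1}$ is the characteristic function of a probability distribution. The eikonal spectral function is therefore positive in every dimension, as is familiar from cumulant expansions [11].

Putting $x=t$ and $\tau=it$ in Eq. (3), we find

$$Q_1(t)=Q(t,it). \tag{8}$$

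The Minkowski average thus agrees exactly with the continued Euclidean average on the trajectory.

The difference between the methods lies in the prefactor. If $Z_B>0$, Eq. (3) shows that $Q(\cdot,it)$ is the Fourier transform of a finite measure. Hence $e^{Q(x,it)}=\int P_t(dq)\,e^{iqx}$ with a finite complex measure $P_t$. In momentum space Eq. (1) then becomes

$$G(k,it)=\int P_t(dq)\,\theta(k-q)\,e^{-i(k-q)t}.$$

Deleting the Pauli factor $\theta(k-q)$ gives $e^{-ikt+Q_1(t)}$. In particular, the eikonal result is the $k\to\infty$ limit of bosonization. For chiral one-dimensional systems this high-energy correspondence was noted in Ref. [12].

The missing Pauli factor also changes the residue. Suppose that the distribution of $\Delta$ under $dW$ has a density, as it does for the Fermi gas in Sec. V. If $\int dW/\Delta^2$ is finite, Eq. (7) describes a shifted compound Poisson law with a single atom. If it is infinite, there is no atom. In both cases the weight of the eikonal pole is

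$$Z_E=\lim_{t\to\infty}|e^{Q_1(t)}|=\exp\Big[-\int\frac{dW}{\Delta^2}\Big].$$

For $Z_B>0$ and $W\ne0$ it follows that

$$\ln\frac{Z_B}{Z_E}=\int_{q>0}dW\,\frac{4\Omega q}{(\Omega^2-q^2)^2}>0 . \tag{9}$$

Reference [5] writes $Q_1=R_1-S_1(t)$ with $R_1=\ln Z_B$, and identifies $e^{R_1}$ with the residue. However, $\mathrm{Re}\,S_1(t)$ tends to the right-hand side of Eq. (9), not to zero.

## IV. An exact identity along the classical trajectory

Set $\tau=p+ix$ in Eq. (3) and keep $p$ fixed. Then $e^{iqx-q\tau}=e^{-qp}$, so every contribution of the double pole is an affine function of $x$. These contributions cancel in the second difference

$$Q(x,p+ix)+Q(-x,p-ix)-2Q(0,p).$$

The only terms that survive are $e^{-p\Omega}e^{-i(\Omega\mp q)x}/(\Omega\mp q)^2$. Since $H(x,p)=e^{Q(x,p+ix)}/2\pi p$, we obtain

$$\boxed{\,H(x,p)\,H(-x,p)=H(0,p)^2\,e^{-2M(x,p)}\,},\qquad M(x,p)=\int dW\,e^{-p\Omega}\,\frac{1-\cos\Delta x}{\Delta^2}. \tag{10}$$

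The static interaction $U$ and all principal-value integrals are absent from $M$. The function $M(x,\cdot)$ is the Laplace transform of a finite positive measure $m_x(d\Omega)$. Its total mass is the eikonal damping exponent, $M(x,0)=-\mathrm{Re}\,Q_1(x)$.

For real $p$, Eq. (10) describes decay. For complex $p$ the real part of $M$ can be negative, and the same term then describes growth.

## V. Fermi liquids: Does the bosonized Green's function have a spectral representation?

Assume that the golden-rule limit

$$D(p)=\lim_{x\to\infty}\frac{M(x,p)}{x}=\int e^{-p\omega}\,d\gamma(\omega) \tag{11}$$

exists for all $p>0$. By the continuity theorem for Laplace transforms, $d\gamma$ is a positive measure and the convergence is locally uniform for $\mathrm{Re}\,p>0$. We use this and other classical results in their textbook forms [13].

Because $(1-\cos\Delta x)/x\Delta^2\to\pi\delta(\Delta)$, the distribution function of this measure is

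$$\gamma(\omega)=\pi\int dW\,\delta(\Omega-q)\,\theta(\omega-\Omega).$$

This is the on-shell decay rate $-\mathrm{Im}\,\Sigma$, to first order in the screened interaction. We now show the following.

**(A)** *Suppose that $\gamma$ is not identically zero and obeys Landau's criterion, $\gamma(\omega)/\omega\to0$ as $\omega\to0$. Then there is a $p$ with $\mathrm{Re}\,p>0$ such that*

$$\lim_{x\to\infty}\frac1x\ln|H(x,p)H(-x,p)|=-2\,\mathrm{Re}\,D(p)>0 . \tag{12}$$

*Consequently $G$ has no representation (5), whatever the static interaction $U$ may be.*

The equality in Eq. (12) follows from Eqs. (10) and (11). Landau's criterion gives

$$D(\eta)=\eta\int_0^\infty e^{-\eta\omega}\gamma(\omega)\,d\omega=o(1/\eta),\qquad \eta\to\infty .$$

Suppose that the harmonic function $\mathrm{Re}\,D$ were non-negative in the whole right half-plane. Harnack's inequality would then give $D(\eta)\ge D(1)/\eta$ for $\eta\ge1$. This is impossible, because $D(1)>0$. Hence $\mathrm{Re}\,D<0$ somewhere, and the bound (6) is violated exponentially.

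One might hope that the violation is confined to high energies, where the linearized theory is not meant to apply. Let us say that $G$ *has a spectral measure below* $\omega_0$ if there is a finite complex measure $A$ on $\mathbb R\times[0,\omega_0)$ such that, for each pair of real numbers $x,t$,

$$G(x,p+it)=\int A(dk,d\omega)\,e^{ikx-\omega(p+it)}+O(e^{-\omega_0p}),\qquad p\to+\infty . \tag{13}$$

This is much weaker than Eq. (5). It does not require positivity, and the error need not be uniform in $x$.

**(B)** *Suppose that there are $a>1$, distances $x_b$, and numbers $L_b$ with $\ln b\ll L_b\ll b$ as $b\to\infty$, such that*

$$M(x_b,b\zeta)/L_b\to\zeta^{-a}\qquad\text{for all }\zeta>0 . \tag{14}$$

*Then $G$ has no spectral measure below any $\omega_0>0$.*

To prove this, assume Eq. (13). Define $\alpha_x(d\omega)=\int_k A(dk,d\omega)\,e^{i(k-\omega)x}$, and let a hat denote the Laplace transform. The total variation satisfies $\|\alpha_x\|\le\|A\|$, and $H(x,p)=\hat\alpha_x(p)+O(e^{-\omega_0p})$. Introduce the finite measure

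$$\beta_x=\alpha_0*\alpha_0*\sum_{n\ge0}\frac{(-2m_x)^{*n}}{n!},\qquad \hat\beta_x=\hat\alpha_0^2\,e^{-2M(x,\cdot)} .$$

By Eq. (10), $\hat\beta_x-\hat\alpha_x\hat\alpha_{-x}=O(e^{-\omega_0p})$.

A finite measure $\mu$ on $[0,\infty)$ with $\hat\mu(p)=O(e^{-\omega_0p})$ must vanish on $[0,\omega_0)$. Indeed, the function $\int_{[0,\omega_0)}e^{(\omega_0-\omega)p}\mu(d\omega)$ is entire and of exponential type. It is bounded for $\mathrm{Re}\,p\le0$ and on the positive axis. By the Phragmén-Lindelöf and Liouville theorems it is constant, and it tends to zero as $p\to-\infty$.

Therefore $\beta_x=\alpha_x*\alpha_{-x}$ on $[0,\omega_0)$, and the total variation of $\beta_x$ there is at most $\|A\|^2$. Write $\eta=\mathrm{Re}\,p$. On $[\omega_0,\infty)$ we use $e^{-\eta\omega}\le e^{-\eta\omega_0/2}e^{-\eta\omega/2}$ and bound the series term by term. This yields, for every $x$,

$$|\hat\alpha_0(p)|^2\,e^{-2\,\mathrm{Re}\,M(x,p)}\le\|A\|^2\left[1+e^{2M(x,\eta/2)-\omega_0\eta/2}\right]. \tag{15}$$

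Because $a>1$, there are a $\delta>0$ and a closed disc in the open right half-plane on which $\mathrm{Re}\,\zeta^{-a}\le-2\delta$. By the continuity theorem, Eq. (14) holds locally uniformly for $\mathrm{Re}\,\zeta>0$. Put $x=x_b$ and $p=b\zeta$ in Eq. (15). Since $L_b\ll b$, the bracket tends to one. For large $b$ we thus have $|\hat\alpha_0(b\zeta)|\le2\|A\|e^{-\delta L_b}$ on the disc.

We also have $|\hat\alpha_0|\le\|A\|$ in the whole right half-plane. The two-constants theorem then gives

$$|\hat\alpha_0(b)|\le2\|A\|\,e^{-h\delta L_b}, \tag{16}$$

where $h>0$ is the harmonic measure of the boundary of the disc as seen from $\zeta=1$.

On the other hand, Eq. (1) gives

$$|Q(0,b)|\le\sup|F|\int_{-q_c}^{q_c}\frac{dq}{2\pi}\,\frac{1-e^{-|q|b}}{2|q|}=O(\ln b).$$

Hence $\hat\alpha_0(b)=G(0,b)+O(e^{-\omega_0b})$ is bounded below in modulus by a power of $1/b$. This contradicts Eq. (16), because $L_b\gg\ln b$, and proves (B).

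We next check these hypotheses for the standard model. Let the bare interaction $f(K)\ge0$, with $K=|\mathbf q|$, be continuous, vanish for $K>q_c$, and satisfy $f(0)>0$. For a spherical Fermi surface and linearized dispersion,

$$f^{RPA}=\frac{f}{1+f\Pi},\qquad \Pi(K,z)=\nu\int_{-1}^1dn\,\rho(n)\,\frac{nK}{nK-z}.$$

Here $\nu$ is the density of states, and $\rho(n)\propto(1-n^2)^{(d-3)/2}$ is the normalized distribution of the direction cosine.

**(C)** *For every $d\ge2$ and every such $f$, the conclusions of (A) and (B) hold. Moreover, $Z_E=0$.*

Write $f^{RPA}=f-\int w(K,d\Omega)\,2\Omega/(\Omega^2-z^2)$, where $w\ge0$ is $f^2$ times the RPA dynamic structure factor [2,5]. The limits $z\to\infty$ and $z\to0$, together with the Cauchy-Schwarz inequality, give

$$\int\Omega\,w=\frac{\nu f^2K^2}{2d},\qquad\int\frac w\Omega=\frac{\nu f^2}{2(1+\nu f)},\qquad\int w\le\nu f^2K . \tag{17}$$

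The interaction is therefore regular. For $s=\Omega/K<1$, the measure $w$ has the density $\nu|f^{RPA}|^2s\rho(s)$.

The angular integration in Eq. (10) gives

$$\frac{M(x,p)}x=\pi\sigma_d\int_0^{q_c}dK\,K^{d-2}\int w(K,d\Omega)\,e^{-p\Omega}\,\rho_{Kx}(\Omega/K), \tag{18}$$

where $\sigma_d=|S^{d-1}|/(2\pi)^d$ and $\rho_y$ is the Fejér mean of $\rho$,

$$\rho_y(s)=\int dn\,\rho(n)\,\frac{1-\cos y(s-n)}{\pi y(s-n)^2}.$$

Let $\rho^*=\sup_y\rho_y$, and let $C$ denote constants that depend only on the model. We claim that

$$\int w(K,d\Omega)\,\rho^*(\Omega/K)\le CK . \tag{19}$$

For $d\ge3$ the function $\rho$ is bounded, so Eq. (17) suffices.

For $d=2$, the Fejér kernel is at most $5/2$ times the Poisson kernel of width $1/y$. The Poisson integral of $\rho$ is the imaginary part of $-(s^2-1)^{-1/2}$ at complex $s$. Hence $\rho^*(s)\le C|1-s^2|^{-1/2}$. Inside the continuum, with $Y=s/\sqrt{1-s^2}$, the density of $w$ is

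$$\frac1\pi\,\frac{\nu f^2Y}{(1+\nu f)^2+\nu^2f^2Y^2}\le\frac f{2\pi},$$

so the continuum contributes at most $CK$. The rest of $w$ is the zero-sound pole, located at $s^2-1=(\nu f)^2/(1+2\nu f)$. By Eq. (17) it contributes at most $C\nu f^2K/(\nu f)\le CK$. This proves Eq. (19).

As $y\to\infty$ we have $\rho_y(s)\to\rho(s)$, except at $s=1$ for $d=2,3$. In those dimensions $f^{RPA}$ vanishes at $s=1$, so $w$ has no atom there. By dominated convergence the limit (11) exists. It is given by Eq. (18) with $\rho_{Kx}$ replaced by $\rho$.

Now put $p=b\zeta$ and take $x\ge b^2$, where $x=\infty$ is allowed. By Eq. (19), the region $\Omega>K/2$ contributes at most

$$C\int_0^\infty dK\,K^{d-1}e^{-b\zeta K/2}=O(b^{-d})$$

to Eq. (18). The remaining region contributes $\pi\sigma_d\nu\int d\Omega\,\Omega\,e^{-b\zeta\Omega}I(\Omega,x)$, with

$$I(\Omega,x)=\int_{2\Omega}^{q_c}dK\,K^{d-3}\,|f^{RPA}(K,\Omega)|^2\,\rho(\Omega/K)\,\rho_{Kx}(\Omega/K).$$

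For $0\le s\le1/2$ the denominator $1+f\Pi$ has no zero, since $\mathrm{Im}\,\Pi>0$ for $s>0$ and $\Pi=\nu$ at $s=0$. By compactness, $f^{RPA}$ is bounded there. The means $\rho_y$ are also bounded on this interval, and converge uniformly to $\rho$.

Define $\ell_2(b)=\ln b$ and $\ell_d(b)=1$ for $d\ge3$. Substituting $\Omega=u/b$, we have $Kx\ge2ub\to\infty$. The ratio $I/\ell_d(b)$ is bounded by $C(1+|\ln u|)$ and converges to

$$I_2=\left[\frac{\rho(0)f(0)}{1+\nu f(0)}\right]^2,\qquad I_{d\ge3}=\rho(0)^2\int_0^{q_c}dK\,K^{d-3}\frac{f^2}{(1+\nu f)^2}.$$

With $c_d=\pi\sigma_d\nu I_d>0$ we conclude that

$$\frac{M(x,b\zeta)}{x}=\frac{c_d\,\ell_d(b)}{(b\zeta)^2}\,[1+o(1)],\qquad x\ge b^2,\quad b\to\infty . \tag{20}$$

Taking $x=\infty$ gives $0<D(b)=o(1/b)$. Since $\gamma(\omega)\le e\,D(1/\omega)$, the hypothesis of (A) holds. Taking $x_b=b^{5/2}$ and $L_b=c_d\ell_d(b)\,b^{1/2}$ gives Eq. (14) with $a=2$, so (B) applies. Finally, $M(t,0)\ge M(t,1)\to\infty$, and therefore $Z_E=0$. This proves (C).

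There is no conflict with the exactness of bosonization in one dimension. For two Fermi points, or for any finite number of flat patches, $\Pi$ contains the pole $\nu_\alpha q/(q-z)$ of the patch under consideration. For almost every $\mathbf q$ with $f>0$, the function $f^{RPA}$ then vanishes at $z=q$ with slope $-1/\nu_\alpha q$. For $q>0$ this means

$$\int\frac{w}{(\Omega-q)^2}=\frac1{\nu_\alpha q}+\int\frac w{(\Omega+q)^2}\le\frac1{\nu_\alpha q}+\frac f{8q}.$$

Hence $M(x,0)\le C\int_0^{q_c}dq\,\min(x^2,1/q)=O(\ln x)$, and $\gamma\equiv0$. The obstruction appears when the patches are replaced by a smooth Fermi surface, which is also the step that produces a nonzero decay rate.

## VI. Singular interactions: Where is positivity lost?

For a self-energy $\omega^a$ with $0<a<1$, Landau's criterion fails and the phase of the interaction matters. We now drop regularity. Let $F(q,i\omega)$ be real and even in both arguments, and suppose that for some $g>0$

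$$\int dq\,d\omega\,\frac{|F(q,i\omega)-F_a(i\omega)|}{q^2+\omega^2}<\infty,\qquad F_a(i\omega)=-\frac{2\pi g}{\Gamma(a)}\,|\omega|^{a-1}. \tag{21}$$

**(D)** *There is a number $a_c$ with $1/3\le a_c<1/2$ and the following properties. For $a<a_c$, the pure power law $F=F_a$ gives a Green's function of the form (5). For $a>a_c$, no interaction satisfying Eq. (21) does.*

Consider first $F=F_a$ and $x\ge0$. The $q$-integral in Eq. (1) is elementary, and gives

$$Q_a(x,\tau)=\int_0^\infty\frac{d\omega}{2\pi}\,F_a(i\omega)\,x\,e^{-\omega(x+i\tau)}=-\frac{gx}{(x+i\tau)^a}. \tag{22}$$

For $a=2/3$ this is the known result [6,9]. It follows that $H(x,p)=S_a(gx,p)/2\pi$, where

$$S_a(x,p)=\frac{e^{-x(ip)^{-a}}}{p}=\int_0^\infty d\omega\,e^{-p\omega}\,\varphi_a(\lambda x\omega^a),\qquad \varphi_a(z)=\sum_{n\ge0}\frac{(-z)^n}{n!\,\Gamma(1+na)} . \tag{23}$$

Here $\lambda=e^{-i\pi a/2}$, and $\varphi_a$ is a Wright function. For real $p$, the values at negative $x$ follow by complex conjugation.

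Call $a$ *admissible* if $S_a$ has a representation of the form (5). By Bochner's theorem, this holds exactly when $\varphi_a(\lambda x)$, extended to $x<0$ by conjugation, is a positive definite function of $x$. We determine the admissible set in three steps.

*Every $a\le1/3$ is admissible.* Hankel's formula gives

$$\varphi_a(\lambda x)=\frac1{2\pi i}\int e^p\,\Phi(p)\,\frac{dp}p,\qquad \Phi(p)=e^{-\lambda xp^{-a}} .$$

On the plane cut along the negative axis, $|\arg(\lambda p^{-a})|\le3\pi a/2\le\pi/2$, so $|\Phi|\le1$. The mean $\bar\Phi(y)$ of $\Phi$ over the circle $|p|=y$ obeys

$$2\pi i\,y\,\bar\Phi'(y)=\Phi(ye^{i\pi})-\Phi(ye^{-i\pi}).$$

Collapse the contour onto the cut and a small circle, integrate by parts, and let the circle shrink. The result is

$$\varphi_a(\lambda x)=\int_0^\infty dy\,e^{-y}\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,\exp\!\left(-x\lambda y^{-a}e^{-ia\phi}\right). \tag{24}$$

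This is a probability average of exponentials whose decay rates have non-negative real part. The spectral function is thus a positive mixture of Lorentzians.

*No $a$ above or close to $1/2$ is admissible.* For $a>1/2$ we have $\mathrm{Re}\,(ip)^{-a}<0$ when $\arg p$ is close to $\pi/2$, so Eq. (6) fails. In general, positive definiteness requires that for $\mathrm{Re}\,\kappa>0$

$$\mathrm{Re}\int_0^\infty dx\,e^{-\kappa x}\varphi_a(\lambda x)=\mathrm{Re}\,\frac{E_a(-\lambda/\kappa)}{\kappa}\ge0,$$

where $E_a(z)=\sum_nz^n/\Gamma(1+na)$ is the Mittag-Leffler function. Letting $\kappa\to ik$ with $k>0$, we need $\mathrm{Im}\,E_a(i\lambda/k)\ge0$. But $E_{1/2}(z)=2e^{z^2}-e^{z^2}\mathrm{erfc}\,z$, so at $a=1/2$

$$\mathrm{Im}\,E_{1/2}(e^{i\pi/4}/k)=2\sin(k^{-2})+O(k).$$

This is negative for suitable small $k$. By continuity in $a$, the condition fails at such a $k$ throughout a neighborhood of $a=1/2$.

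*If $a$ is admissible, so is every $a'<a$.* Put $r=a'/a$. The one-sided stable law $\eta_x$ of index $r$ satisfies $e^{-x\zeta^r}=\int\eta_x(dy)\,e^{-y\zeta}$ for $\mathrm{Re}\,\zeta\ge0$. Let $A_a\ge0$ represent $S_a$. Then for $x,p>0$

$$S_{a'}(x,p)=\int\eta_x(dy)\,S_a(y,p)=\int A_a(dk,d\omega)\,e^{-p\omega}\,e^{-x(-ik)^r}.$$

Since $\mathrm{Re}\,(-ik)^r\ge0$, this is again a positive mixture of Lorentzians.

Defining $a_c$ as the supremum of the admissible exponents, we obtain (D) for the pure power law.

Now let $F$ satisfy Eq. (21). By the Riemann-Lebesgue lemma, $Q-Q_a$ tends to a real constant $Q_\infty$ as $x^2+\tau^2\to\infty$. For real $x$ and $\tau>0$ it follows that

$$\lim_{b\to\infty}b\,G(b^ax,b\tau)=\frac{e^{Q_\infty}}{2\pi}\,S_a(gx,\tau). \tag{25}$$

If $G$ had the form (5), so would each function on the left. By the continuity theorem, so would their continuous limit. Then $a$ would be admissible, which completes the proof of (D).

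The untruncated Landau-damped propagator of Ref. [9], at $v_F=1$, corresponds to

$$F(q,i\omega)\propto-\int dq_\perp\,\frac{K}{K^3+\mu^3},\qquad K^2=q_\perp^2+q^2+\omega^2,\qquad \mu^3=M_D^2|\omega|,$$

where $M_D$ is the Landau damping scale. The truncation replaces $K$ by $|q_\perp|$ and produces $F_{2/3}$.

The integrand is bounded by $C(K+\mu)^{-2}$ and its $K$-derivative by $C(K+\mu)^{-3}$. Also $0\le K-|q_\perp|\le\sqrt{q^2+\omega^2}$. Therefore

$$|F-F_{2/3}|\le\frac C\mu\min\left(1,\frac{\sqrt{q^2+\omega^2}}{\mu}\right).$$

Use $\min(1,y)\le y^{3/4}$ at small frequencies and $\min(1,y)\le1$ at large ones. The $q$-integral in Eq. (21) is then $O(|\omega|^{-5/6})$ and $O(|\omega|^{-4/3})$, respectively, so Eq. (21) holds. Since $2/3>a_c$, *restoring the full propagator does not restore positivity.*

The same calculation illustrates how early the violation sets in for a Fermi liquid. Take the Ohmic form $F=2\pi g|\omega|$, with the $q$-integral done first. Then $\gamma(\omega)=g\omega^2/2$, and the propagation amplitude at frequency $\omega$ is $\varphi_2(gx\omega^2)$. Positivity requires its modulus to be at most one. At $x=3/\gamma(\omega)$ the alternating series gives

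$$\varphi_2(6)<1-3+\tfrac34=-\tfrac54 .$$

The bound is thus exceeded within three golden-rule decay lengths.

## VII. Conclusion

The eikonal exponent is the bosonization exponent evaluated on the classical trajectory. The eikonal method omits the Pauli factor and therefore gives the wrong residue, but its spectral function is always positive. Bosonization keeps the Pauli factor. However, Eq. (10) shows that the term responsible for damping also forces exponential growth whenever Landau's criterion holds.

For a smooth Fermi surface, the linearized formula therefore cannot be the Green's function of a Hamiltonian system under the conditions of (A), (C) or the second part of (D). In the Fermi liquid this remains true in every low-energy window. The Gaussian approximation is exact for linearized dispersion [2,3], so non-Gaussian corrections within that theory cannot help. Any repair must change the behavior at distances of the order of the decay length, for example by retaining the curvature of the Fermi surface.

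These results do not contradict the equal-time formula (4), the theory with finitely many flat patches, or schemes that keep the nonlinear dispersion [7,8]. We have not determined the value of $a_c$. Nor have we decided whether the existing curvature-corrected Debye-Waller factors satisfy Eq. (5). The bound (6) gives a direct necessary test for them.
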